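\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label={(\roman*)},noitemsep,topsep=2pt}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\title{Attraction, Persuasion, and Prices:\\ The Efficiency of Search Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Firms post a price and a signal about their product, and a consumer with search costs decides whom to visit. For an arbitrary bounded distribution of match values, an equilibrium exists, and with $n$ identical firms every equilibrium attains at least a share $\Gamma_n$ of first-best surplus. Here $\Gamma_2\approx0.806$, and $\inf_n\Gamma_n\approx0.745$ is the Hill--Kertz constant of optimal stopping. The result requires only that firms be able to offer pass/fail tests. Each $\Gamma_n$ is best possible, and $0.745$ cannot be raised to $0.748$ even when all signals are available. Under mandatory full disclosure, no positive share is guaranteed. With continuous match values, a search cost rules out symmetric equilibria with a common signal and makes industry profit vanish geometrically in $n$, rather than at rate $1/n$. Heterogeneous firms attain at least $1-1/e$ of the first best, and this guarantee approaches $0.745$ as concentration falls.
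\end{abstract}

\newpage

\section{Introduction}

A seller who wants a shopper's attention can advertise two things: what the product costs, and what she will learn by coming to look at it. A mattress company quotes a price along with the terms of a home trial. A language school lists its tuition and offers a sample lesson. A running store promises a gait test and a verdict on whether its shoe fits. The shopper compares these offers, decides where to go first, and stops when another visit is no longer worth the trouble.

\citet{AW23} study the second instrument in isolation, with fixed prices and two levels of quality. They find that a firm is pulled in two directions: a revealing signal \emph{attracts} visits, whereas a coarse one \emph{persuades} more visitors to buy. Their sequel \citep{AW24} adds posted prices and reaches an optimistic conclusion. In the unique symmetric equilibrium every firm discloses everything, and so the consumer searches and buys efficiently. But when there are two match values, and one of them yields no gains from trade, prices have little to distort. With a richer distribution, markups turn away consumers who ought to buy, dispersed prices send them to the wrong firm, and firms garble information in response to both.

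How well does the market then perform? Do search frictions still sharpen competition? Do identical firms still choose identical signals? The obstacle to answering these questions is that firms randomize, and they do so over an infinite-dimensional set of offers. This paper answers all three without solving for the equilibria in general. I allow any bounded distribution of match values, any search cost, and any set of feasible signals that contains the \emph{cutoff tests}, which report only whether the match is good enough.

The main result is that with $n$ identical firms, every equilibrium, symmetric or not, delivers at least an explicit share $\Gamma_n$ of the surplus that a planner could obtain. This share is $80.6\%$ in a duopoly, to one decimal place, and it exceeds $74.5\%$ for every $n$. No $\Gamma_n$ can be improved. Nor is the loss an artifact of limiting what firms can say: when all signals are feasible, there are still equilibria that deliver less than $74.8\%$.

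The reason for the guarantee is that a price lets a firm separate attraction from persuasion. To beat any alternative worth less than $z$ to the consumer, a firm can tell her whether her match value exceeds $z$ and use the price to collect all of the surplus above $z$. This deviation is available for every $z$. If profits are low, therefore, rivals must often be making generous offers, and the consumer does well. Profit and the implied consumer surplus add up to a function of a single number. Its minimum is the total surplus of a simple strategy profile, which I derive in closed form and which is itself an equilibrium in the worst markets. Comparing this minimum with the first best yields $\Gamma_n$.

The other two questions also have general answers. First, the common signal of the binary model does not survive. With a continuous prior, unrestricted signals, and a positive search cost, every symmetric equilibrium exhibits information dispersion, however many firms there are. Second, search frictions change the speed at which competition erodes profit. With a continuous prior and free search, industry profit is of order $1/n$ in every equilibrium. With a positive search cost it vanishes geometrically, at a rate that I identify exactly.

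After a review of related work, Section \ref{model} describes the market. Section \ref{prelim} proves existence and introduces cutoff offers. Section \ref{main} contains the efficiency and dispersion theorems. Section \ref{bench} compares the market with one in which search is free and one in which disclosure is mandatory. Section \ref{ext} treats heterogeneous firms and consumers, and Section \ref{conc} concludes. Proofs that are not in the text are in the appendix.

\subsection{Related Work}

The closest papers are \citet{AW23,AW24}. For a binary prior, the closed-form equilibrium below reduces to the one in the latter. \citet{DFHTX} allow general priors in the game without prices and characterize its symmetric pure-strategy equilibria. \citet{DFQW} study a related design problem, and a competitive version of it, for a searcher with uncertain alternatives. \citet{HKB} combine prices and information when search is free, and \citet{BL} study disclosure when search is undirected. In \citet{AZ22}, a third party designs the information. To my knowledge, no efficiency guarantee was known for competition in prices and information with general priors, with or without search costs.

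When information is exogenous, posted prices already lead to mixed equilibria that are hard to describe. The literature on price-directed search has therefore used special match distributions \citep{AZ11,DZ,OP} or enough pre-search differentiation to restore pure strategies \citep{CDK,HMP}. I need neither device.

Several ingredients are borrowed. The reduction of the search problem of \citet{Weitzman} to a choice among effective values is due to \citet{KWW}, \citet{Armstrong}, and \citet{CDK}. That a monopolist does best by pairing a price with threshold information is an insight of \citet{AR}. Treating offers as bids in utility follows \citet{AV}. Bounding welfare through a family of deviations is the method of the price-of-anarchy literature. In particular, the constant $1-1/e$ in Section \ref{ext} arises as it does for first-price auctions in \citet{ST} and for descending auctions with inspection costs in \citet{KWW}. \citet{JL} find the exact constant for first-price auctions, where bidders know their values. My firms must commit to one price without knowing the match.

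The limit of $\Gamma_n$ is the constant that compares optimal stopping with perfect foresight for independent and identically distributed prizes \citep{HK,Kertz,CFHOV}. It also governs Poisson arrivals \citep{Allaart} and heterogeneous prizes inspected in a chosen order \citep{PT}. My worst-case priors are modeled on the extremal distributions of this literature. Those theorems concern a single optimizing searcher and do not bound the surplus of an equilibrium. Indeed, with two prizes the stopping constant is $0.854$, which two competing firms can fail to reach.

\section{The Model}\label{model}

A risk-neutral consumer wants at most one unit from one of $n$ risk-neutral firms. Her match value with firm $i$, net of the production cost and of her outside option, is $v_i$. The $v_i$ are independent and bounded, and they may be negative. The distribution of $v_i$ is firm $i$'s \emph{prior}, and $\mu_i$ is its mean. Nobody observes $v_i$ at the outset.

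The firms simultaneously post \emph{offers}. An offer consists of a price $p_i\ge0$, measured as a markup over cost, and a signal about $v_i$. Signals are independent across firms. As usual, I identify a signal with the distribution of the posterior mean $X_i$, which is a mean-preserving contraction of the prior.

\begin{definition}
A \emph{cutoff test} reveals only whether $v_i$ lies in the top $q$ of its distribution, for some $q\in[0,1]$, with atoms split at random. Firm $i$'s \emph{technology} is its set of feasible signals. It is closed in the weak topology and contains every cutoff test.
\end{definition}

The two extreme cases are the \emph{unrestricted} technology, which contains all signals, and the \emph{cutoff} technology, which contains only the tests.

Firms may randomize independently. The consumer sees the realized offers and then searches sequentially with free recall. A visit to firm $i$ costs $c_i\ge0$, reveals $X_i$, and is required for a purchase. She may also leave with a payoff of zero, less the search costs she has paid. I assume $\E[v_i^+]>c_i$, since otherwise firm $i$ offers no gains from trade. An \emph{equilibrium} is a subgame-perfect equilibrium, with no restriction on how the consumer breaks ties.

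Let $\pi_i$ be firm $i$'s expected profit. \emph{Total surplus}, $S$, is the expected match value of the purchase less the expected search costs. The \emph{first best}, $S^*$, is the largest total surplus under any signals and any search rule.

Firms are \emph{identical} if $n\ge2$ and they share a prior, a search cost, and a technology. I then drop subscripts, write $\bar\pi$ for the average of the $\pi_i$, and call an equilibrium \emph{symmetric} if all firms use the same strategy. Two results use a \emph{regular} prior: one supported on an interval $[\underline v,\bar v]$ with $\underline v\le0$, on which it has a density that is bounded above and away from zero.

\section{Preliminary Analysis}\label{prelim}

This section expresses surplus in terms of effective values, establishes existence, and studies the simple offers on which the efficiency bounds rest.

\subsection{Basics}

The \emph{reservation value} $U_i$ of a signal is the smallest solution of $\E(X_i-U_i)^+=c_i$. The \emph{effective value} of an offer is $W_i=\min\{X_i,U_i\}-p_i$, and that of the outside option is zero. Let $Y=\max\{0,W_1,\dots,W_n\}$, and let $Y_{-i}$ be the same maximum without $W_i$. The following lemma is known \citep{KWW,Armstrong,CDK}; the appendix recalls the proof in order to account for ties.

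\begin{lemma}\label{eff}
Fix the offers. The consumer's optimal payoff is $\E[Y]$, and every optimal search rule almost surely selects an alternative with effective value $Y$. For any ranking of the alternatives, some optimal rule resolves ties according to that ranking.
\end{lemma}

Given the firms' mixed strategies, let $H$ and $D_i$ be the distribution functions of $Y$ and $Y_{-i}$. Prices are transfers, so
\begin{equation}\label{surplus}
S=\sum_i\pi_i+\int_0^\infty\bigl(1-H(z)\bigr)\,dz .
\end{equation}
Let $\bar U_i>0$ be the reservation value under full information, and put $\kappa_i=\min\{v_i,\bar U_i\}$. A fully informed consumer who faces zero prices maximizes total surplus. Hence
\[
S^*=\E\max\{0,\kappa_1,\dots,\kappa_n\}.
\]
The central object of the analysis is the \emph{surplus function}
\[
\Phi_i(z)=\bigl(\E(v_i-z)^+-c_i\bigr)^+=\E(\kappa_i-z)^+ .
\]
It is the most that firm $i$ can add when the consumer already holds an alternative worth $z$. It is convex, strictly decreasing up to $\bar U_i$, and zero thereafter. Every offer satisfies
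\begin{equation}\label{call}
\E(W_i-z)^+=\bigl(\E(X_i-p_i-z)^+-c_i\bigr)^+\le\Phi_i(z)
\quad\text{and}\quad \E[W_i]=\mu_i-c_i-p_i .
\end{equation}

Ties make profits discontinuous, but this does not prevent existence.

\begin{proposition}\label{exist}
An equilibrium exists. If firms are identical, a symmetric equilibrium exists.
\end{proposition}

\subsection{Cutoff Offers}

For $z\in[0,\bar U_i)$, let $q_i(z)=\Pb(v_i>z)$.

\begin{definition}
The \emph{cutoff offer at $z$} reveals whether $v_i>z$ and charges $p_i(z)=\Phi_i(z)/q_i(z)$.
\end{definition}

A consumer who passes this test has posterior mean $z+p_i(z)+c_i/q_i(z)$, and one who fails has posterior mean at most $z$. The reservation value is therefore $z+p_i(z)$, and the effective value after a pass is exactly $z$. The single number $z$ sets both the firm's place in the search order and the strictness of its test.

\begin{lemma}\label{dev}
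In every equilibrium, $\pi_i\ge\Phi_i(z)D_i(z)$ for all $i$ and all $z\ge0$.
\end{lemma}

\begin{proof}
There is nothing to prove if $z\ge\bar U_i$. Otherwise, let firm $i$ deviate to the cutoff offer at $z'\in(z,\bar U_i)$. By Lemma \ref{eff}, it sells whenever the consumer passes and $Y_{-i}\le z$. It thus earns at least $\Phi_i(z')D_i(z)$. Let $z'\downarrow z$.
\end{proof}

\subsection{The Cutoff Equilibrium}

Let firms be identical, and let $q^*=\Pb(v\ge\bar U)$. For $\pi\ge0$ define
\begin{equation}\label{J}
J(\pi)=n\pi+\int_{\{z\ge0\,:\,\Phi(z)>\pi\}}\left[1-\left(\frac{\pi}{\Phi(z)}\right)^{\frac n{n-1}}\right]dz,
\qquad \underline S=\min_{\pi\ge0}J(\pi).
\end{equation}
The number $J(\pi)$ is what total surplus would be if every firm earned $\pi$ and Lemma \ref{dev} held with equality wherever it can. For $\pi\in(0,\Phi(0)]$, also define
\[
r_\pi(z)=\frac{\pi^{1/(n-1)}}{(n-1)\,\Phi(z)^{n/(n-1)}},
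\qquad M(\pi)=\int_0^{\Phi^{-1}(\pi)}r_\pi(z)\,dz .
\]
In the rest of this subsection, assume $q^*<1$. This excludes only the case in which $\kappa$ is constant and information is useless.

\begin{lemma}\label{pistar}
There is a unique $\pi^*\in(0,\Phi(0))$ with $M(\pi^*)=1$. It is the unique minimizer of $J$, and $\underline S=\bar z+\pi^*$, where $\bar z=\Phi^{-1}(\pi^*)$.
\end{lemma}

The first-order condition for minimizing $J$ thus says that $r_{\pi^*}$ is a probability density on $[0,\bar z]$. The \emph{cutoff strategy} draws $z$ from this density and posts the cutoff offer at $z$.

\begin{proposition}\label{cutoff}
The cutoff strategy is a symmetric equilibrium, with profit $\pi^*$ per firm and total surplus $\underline S$, in each of the following cases.
\begin{enumerate}
\item Firms have the cutoff technology, and $\mu\le c$.
\item Firms have any technology, and $1/\Phi$ is concave on $[0,\bar z]$.
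\end{enumerate}
\end{proposition}

The condition $\mu\le c$ says that there are no gains from trade without information. Concavity of $1/\Phi$ asks for a thick upper tail. In this equilibrium the consumer starts with the strictest test, proceeds to more lenient ones, and buys at her first pass. The price attached to a test is $\E[\kappa-z\mid\kappa>z]$.

\section{Efficiency and Dispersion in Equilibrium}\label{main}

Firms are identical throughout this section. Outside the cases in Proposition \ref{cutoff}, they may use signals with many realizations, and equilibria need not be symmetric. None of this can push surplus below $\underline S$.

\begin{lemma}\label{floor}
In every equilibrium, $\Phi(z)H(z)^{(n-1)/n}\le\bar\pi$ for all $z\ge0$. Consequently, $S\ge J(\bar\pi)\ge\underline S$.
\end{lemma}

\begin{proof}
The $W_i$ are independent, so $\prod_iD_i(z)=H(z)^{n-1}$ for $z\ge0$. Multiplying the inequalities in Lemma \ref{dev} gives $\Phi(z)^nH(z)^{n-1}\le\prod_i\pi_i\le\bar\pi^n$. Now use \eqref{surplus}.
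\end{proof}

For an illustration, let $v$ take the values $0$ and $1$. Then $\Phi(z)=\mu(\bar U-z)^+$ for $z\ge0$, and Lemma \ref{pistar} gives $\pi^*=\mu\bar U(1-\mu)^{n-1}$ and $\underline S=\bar U\bigl(1-(1-\mu)^n\bigr)=S^*$. Hence \emph{all} equilibria are efficient, and all have the average profit that \citet{AW24} find in the symmetric one.

It remains to compare $\underline S$ with $S^*$ for a general prior. For real $N>1$ and $y\in[0,1]$, let
\[
B_N(y)=Ny-(N-1)y^{N/(N-1)},\qquad B_1(y)=y,\qquad B_\infty(y)=y(1-\ln y).
\]
Each of these functions increases strictly from $0$ to $1$. For $\alpha\in(0,1]$, let $\rho(N,\alpha)$ be the solution in $(0,1)$ of
\begin{equation}\label{rho}
\rho\int_0^1\frac{dy}{\bigl(1-\rho+\rho B_N(y)\bigr)^{\alpha}}=1 .
\end{equation}
There is exactly one, because the left side is continuous and strictly increasing in $\rho$, vanishes at $0$, and exceeds $1$ near $\rho=1$. I state the key inequality in a form that will also serve for heterogeneous firms.

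\begin{lemma}\label{key}
Let $N\in[1,\infty)$ and $\alpha\in(0,1]$. Let $\Psi\colon[0,\infty)\to[0,\infty)$ be convex, Lipschitz, and eventually zero, with right derivative $-\Lambda$. Let $H$ be the distribution function of a bounded nonnegative random variable, and suppose $\Psi H^\alpha\le\Pi$ on $[0,\infty)$. Then
\[
\Pi+\int_0^\infty(1-H)\,dz\ \ge\ \rho(N,\alpha)\int_0^\infty\Bigl[1-\bigl((1-\Lambda/N)^+\bigr)^N\Bigr]dz .
\]
\end{lemma}

Define
\[
\Gamma_n=\rho\Bigl(n,\frac{n-1}n\Bigr),\qquad \Gamma=\rho(\infty,1)\approx0.7454 .
\]
The number $\Gamma$ is the Hill--Kertz constant. For two firms, \eqref{rho} reads $\sqrt\rho\,\arcsin\sqrt\rho=1$, so $\Gamma_2\approx0.8056$. Here is the main result.

\begin{theorem}\label{thm}
Consider markets with $n$ identical firms.
\begin{enumerate}
\item For every prior, search cost, and technology, every equilibrium satisfies
\[S\ \ge\ \underline S\ \ge\ \Gamma_nS^* .\]
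\item $\Gamma_n>\Gamma$ for every $n$, and $\Gamma_n\to\Gamma$.
\item For every $n$, $c$, and $\varepsilon>0$, there is a prior for which the market with the cutoff technology has a symmetric equilibrium with $S<(\Gamma_n+\varepsilon)S^*$.
\item For every $c$, there are an $n$ and a prior for which the market has, under every technology, a symmetric equilibrium with $S<0.748\,S^*$.
\end{enumerate}
\end{theorem}

The worst markets combine a small chance of an outstanding match with a wide range of ordinary ones. By pooling the outstanding match with ordinary ones, a firm can sell often at a high price. A consumer who passes a test then stops, although a planner would usually have her keep looking. Entry does not remove this loss in the worst case, since for any $n$ the outstanding match may be too rare for firms to compete over it.

I now turn to the signals that firms choose. With binary match values, the information dispersion found by \citet{AW23} disappears once there are enough firms, and it disappears altogether once prices are posted. With continuous match values it always remains.

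\begin{theorem}\label{disp}
Suppose that the prior is regular, the technology is unrestricted, and $c>0$. In no symmetric equilibrium do the firms post a single signal with probability one.
\end{theorem}

If the signal were common, the race to be visited first would force firms to draw prices from a continuum. But a firm tailors its signal to its price, pooling marginal matches with better ones so that they lead to a sale. The proof shows that one signal cannot suit all of these prices. The conclusion is unchanged if signals with the same distribution of $\min\{X,U\}$ are regarded as the same, since effective values depend only on that distribution.

\section{Two Benchmarks}\label{bench}

This section keeps firms identical and removes, in turn, the search friction and the firms' control over information.

\subsection{Costless Search}

Theorem \ref{thm} holds whether or not search is costly. Profits, in contrast, behave very differently in the two cases.

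\begin{proposition}\label{rate}
Fix a prior, a search cost, and a technology. For each $n$, let $\Pi_n$ be industry profit in an arbitrary equilibrium with $n$ firms.
\begin{enumerate}
\item If $c=0$ and the prior is regular, with density between $f_L$ and $f_H$, then for all large $n$,
\[\frac{f_L}{64f_H^2\,n}\le\Pi_n\le\frac8{f_L\,n}.\]
\item If $c>0$ and $q^*<1$, then $\Pi_n\le e\,nq^*\bar U(1-q^*)^{n-1}$ for all $n\ge1/q^*$, and $\Pi_n^{1/n}\to1-q^*$.
\end{enumerate}
\end{proposition}

When search is free, the best match is always strictly better than the second best, and this gap supports a markup. When search is costly, $q^*$ is positive, and the consumer treats all matches above $\bar U$ alike because any of them ends her search. A firm then has market power essentially only when no rival supplies such a match.

\subsection{Mandatory Disclosure}

Since the losses in Theorem \ref{thm} involve coarse signals, one might try to eliminate them by requiring full disclosure and leaving firms to set prices. An equilibrium still exists, because the proof of Proposition \ref{exist} does not use cutoff tests. The guarantee, however, is lost.

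\begin{proposition}\label{mandate}
For every $n$, $c$, and $\eta>0$, there is a prior for which every equilibrium under mandatory full disclosure has $S<\eta S^*$.
\end{proposition}

A firm that must disclose everything may find it best to serve only the most enthusiastic consumers. A firm that can pool has a better way to collect their surplus, one that does not exclude the others. For the priors in the proposition, lifting the mandate raises surplus from almost nothing to more than $74.5\%$ of the first best, whichever equilibria are played.

\section{Extensions}\label{ext}

First, let firms differ in their priors, search costs, and technologies. Because values are net of costs, this also covers differences in production costs. The guarantee now depends on how concentrated profits are. Write $\gamma_N=\rho(N,1)$.

\begin{theorem}\label{het}
In every equilibrium of every market, the following hold.
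\begin{enumerate}
\item $\displaystyle\int_0^S\frac{dz}{\sum_i\Phi_i(z)}\ge1$.
\item If no firm earns more than a fraction $1/N$ of industry profit, where $N\ge1$ is real, then $S\ge\gamma_NS^*$.
\end{enumerate}
Moreover, $\gamma_1=1-1/e$, $\gamma_2\approx0.695$, and $\gamma_N\to\Gamma$. In particular, $S\ge(1-1/e)S^*$ always.
\end{theorem}

By Theorem \ref{thm}, the limit $\Gamma$ cannot be improved. Part (i) explains the link with optimal stopping. It says that $S\ge V(1)$, where $V'=\sum_i\Phi_i(V)$ and $V(0)=0$. This is the Bellman equation of a searcher who has one unit of time, meets fresh draws from each prior at Poisson rate one, may pay to inspect them, buys at cost, and has no recall.

Second, let consumers differ in their outside options. Specifically, replace the outside option of zero by a bounded random variable $Y_0\ge0$ that is independent of the match values. The consumer and the planner observe $Y_0$, and the firms do not. Both $S$ and $S^*$ count $Y_0$ when it is chosen.

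\begin{proposition}\label{outside}
With heterogeneous firms and a private outside option, every equilibrium satisfies $S\ge(1-1/e)S^*$. Equality holds in some equilibrium of some market.
\end{proposition}

\section{Discussion and Concluding Remarks}\label{conc}

When identical firms advertise both prices and information, the market captures nearly three quarters of the gains from trade in the worst case. This requires no assumption on the shape of the prior and no equilibrium selection. It does require that firms be free to offer coarse tests. Two themes of the fixed-price model also hold well beyond it: search frictions intensify competition, and identical firms provide different information.

Three questions remain open. With unrestricted signals, I have located the worst case between $0.745$ and $0.748$ but have not determined it exactly. With heterogeneous firms and a known outside option, I do not claim that $\gamma_N$ is sharp for finite $N$. Finally, with unrestricted signals I obtain an equilibrium in closed form only under the concavity condition of Proposition \ref{cutoff}.

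\newpage
\appendix
\numberwithin{equation}{section}

\section{Proofs for Sections \ref{prelim}--\ref{ext}}

\subsection{Proof of Lemma \ref{eff}}

Under any search rule, let $I_i$ indicate a visit to firm $i$ and $A_i\le I_i$ a purchase from it. Since $I_i$ is independent of $X_i$, the consumer's payoff is
\[
\sum_i\E\bigl[A_i(X_i-p_i)-I_i(X_i-U_i)^+\bigr]\le\sum_i\E[A_iW_i]\le\E[Y].
\]
Fix a ranking and consider the following rule. Give each unvisited firm the score $U_i-p_i$, each visited firm the score $W_i$, and the outside option the score $0$. Select the highest score, breaking ties by the ranking. If it belongs to an unvisited firm, visit that firm and repeat. Otherwise take that alternative.

A visited firm with $X_i\ge U_i$ keeps its score and is chosen at once, so the first inequality binds. Scores never fall below effective values, so the rule chooses the highest-ranked alternative with effective value $Y$. The rule therefore attains $\E[Y]$. Any optimal rule must then make the second inequality bind. \qed

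\subsection{Proof of Proposition \ref{exist}}

I use the following consequence of \citet[Proposition 5.1 and Corollaries 5.2 and 5.3]{Reny}. Consider a game with compact metric strategy spaces and bounded Borel payoffs whose sum is upper semicontinuous. Suppose that its mixed extension is \emph{payoff secure}: at any profile and for any $\varepsilon>0$, each player has a strategy that yields at least his current payoff less $\varepsilon$ against all nearby strategies of the others. Then the game has a mixed equilibrium, and it has a symmetric one if it is symmetric.

A price above the top of the prior's support earns nothing, so we may confine prices to a compact interval. The offer spaces are then compact. By the equality in \eqref{call}, the distribution of $(p_i,W_i)$ is weakly continuous in the offer. Let the consumer rank higher-priced firms first, order firms with equal prices uniformly at random, and rank the outside option last. Lemma \ref{eff} permits this rule, and it treats firms symmetrically.

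Industry profit is then the expectation of $\max_ip_i\mathbf 1\{W_i=Y\}$. This is a bounded upper semicontinuous function of $(p_i,W_i)_i$, so industry profit is upper semicontinuous in the offers.

For payoff security, take a mixed profile at which firm $i$ earns $\pi_i>0$; the other case is trivial. Some pure offer earns at least $\pi_i$. A small cut in its price gives an offer with $p_i\,\Pb(W_i>Y_{-i})>\pi_i-\varepsilon$. This expression is a lower bound on profit and is lower semicontinuous in the rivals' strategies. \qed

\subsection{Proof of Lemma \ref{pistar}}

Let $h(z)=(\pi/\Phi(z))^{1/(n-1)}$. Since $\Phi'=-q$ almost everywhere on $[0,\bar U)$, we have $h'=q\,r_\pi$. Substituting $t=h(z)$ gives
\[
M(\pi)=\int_{(\pi/\Phi(0))^{1/(n-1)}}^1\frac{dt}{q\bigl(\Phi^{-1}(\pi t^{1-n})\bigr)} .
\]
As $\pi$ rises, the range of integration shrinks strictly and the integrand falls weakly. So $M$, which is continuous, is strictly decreasing. Moreover, $M(\Phi(0))=0$, and monotone convergence gives $M(0+)=1/q^*\in(1,\infty]$. Hence $\pi^*$ exists and is unique.

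The function $J$ is continuous, equals $n\pi$ for $\pi\ge\Phi(0)$, and has derivative $n(1-M(\pi))$ on $(0,\Phi(0))$. Thus $\pi^*$ is its unique minimizer, and
\[
J(\pi^*)=n\pi^*+\bar z-(n-1)\pi^*M(\pi^*)=\bar z+\pi^* .\tag*{\qed}
\]

\subsection{Proof of Proposition \ref{cutoff}}

I first show that failing the test at $z\in(0,\bar z)$ gives a negative effective value. In case (i), this follows from $\E[W]=\mu-c-p(z)<0$. In case (ii), concavity gives
\[
0<\frac1{\Phi(0)}\le\frac1{\Phi(z)}-\frac{z\,q(z)}{\Phi(z)^2}.
\]
So $p(z)>z$, whereas the posterior mean after a failure is at most $z$.

Take $h$ as in the previous proof, with $\pi=\pi^*$. Under the cutoff strategy, for $z\in[0,\bar z]$,
\[
\Pb(W>z)=\int_z^{\bar z}q\,r_{\pi^*}=1-h(z).
\]
Each firm therefore faces $D(z)=\pi^*/\Phi(z)$ on $[0,\bar z]$ and $D(z)=1$ above $\bar z$. Every cutoff offer at $z\in(0,\bar z)$ earns $\pi^*$, and \eqref{surplus} gives $S=J(\pi^*)$.

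Now take any feasible offer with $p>0$ and $a=\Pb(W\ge0)>0$; other offers earn nothing. Let $A=\{W\ge0\}$ and $w=\E[W\mid A]$. Since $U\ge p$, the event $A=\{X\ge p\}$ contains $\{X>U\}$. So $a(w+p)=\E[X\mathbf 1_A]-c=\E[v\mathbf 1_A]-c$, that is,
\begin{equation}\label{budget}
ap=\E[(v-w)\mathbf 1_A]-c\le\Phi(w).
\end{equation}
In case (i), $W$ takes at most two values and has a negative mean, so it is constant on $A$. In case (ii), $D$ is concave on $[0,\infty)$. Either way $\E[D(W)\mid A]\le D(w)$. The offer thus earns at most $ap\,D(w)\le\Phi(w)D(w)\le\pi^*$. \qed

\subsection{Proof of Lemma \ref{key}}

Write $\rho=\rho(N,\alpha)$ and $G(y)=1-\rho+\rho B_N(y)$. For $\lambda\ge0$ and $y\in[0,1]$,
\[
\bigl((1-\lambda/N)^+\bigr)^N\ge B_N(y)-y\lambda .
\]
For $N=1$ this is immediate. For $N>1$, the left side is convex in $\lambda$, and the right side is its tangent at $\lambda=N(1-y^{1/(N-1)})$. Apply the inequality with $\lambda=\Lambda(z)$ and $y(z)=G^{-1}\bigl(\max\{H(z),1-\rho\}\bigr)$:
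\begin{equation}\label{pointwise}
\rho\Bigl[1-\bigl((1-\Lambda(z)/N)^+\bigr)^N\Bigr]\le1-H(z)+\rho\,y(z)\Lambda(z).
\end{equation}
For $t\in(0,1]$, let $z_t=\min\{z\ge0:H(z)\ge G(t)\}$. Then $y(z)\ge t$ if and only if $z\ge z_t$, and by hypothesis $\Psi(z_t)\le\Pi\,G(t)^{-\alpha}$. Fubini's theorem and \eqref{rho} give
\begin{equation}\label{fubini}
\rho\int_0^\infty y(z)\Lambda(z)\,dz=\rho\int_0^1\Psi(z_t)\,dt\le\Pi\,\rho\int_0^1G(t)^{-\alpha}\,dt=\Pi .
\end{equation}
Integrating \eqref{pointwise} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm}}

Throughout, $\alpha=(n-1)/n$. The examples use the following observation.

\begin{claim}\label{realize}
Let $\kappa$ be bounded, with an atom of mass $q^*>0$ at its maximum $\bar U>0$. For every $c\ge0$ there is a prior with mean $\E[\kappa]+c$ and surplus function $\E(\kappa-z)^+$.
\end{claim}

\begin{proof}
Move the atom from $\bar U$ to $\bar U+c/q^*$.
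\end{proof}

\noindent\textbf{Part (i).} Lemma \ref{floor} gives $S\ge\underline S$. Fix $\pi\ge0$. Let $H=(\pi/\Phi)^{1/\alpha}$ where $\Phi>\pi$, and $H=1$ elsewhere on $[0,\infty)$. Apply Lemma \ref{key} with $N=n$, $\Psi=n\Phi$, and $\Pi=n\pi$. Since $\Lambda(z)=n\Pb(\kappa>z)$, we obtain
\[
J(\pi)\ge\Gamma_n\int_0^\infty\bigl(1-\Pb(\kappa\le z)^n\bigr)\,dz=\Gamma_nS^* .
\]

\noindent\textbf{Part (ii).} Let $k=n-1$ and write $y=e^{-ku}$ with $u>0$. Then
\[
B_n(y)^\alpha=y\,(ne^u-k)^{k/n},\qquad B_\infty(y)=y\,(1+ku).
\]
The functions $ne^u-k$ and $(1+ku)^{n/k}$ agree at $u=0$, and their derivatives satisfy $ne^u>n(1+ku)^{1/k}$. Hence $B_n^\alpha>B_\infty$ on $(0,1)$. By concavity of $t\mapsto t^\alpha$,
\[
(1-\Gamma+\Gamma B_n)^\alpha\ge1-\Gamma+\Gamma B_n^\alpha>1-\Gamma+\Gamma B_\infty .
\]
So the left side of the equation defining $\Gamma_n$ is below one at $\rho=\Gamma$, and $\Gamma_n>\Gamma$. For each $\rho<1$, that left side converges by bounded convergence to the left side of the equation defining $\Gamma$. The limit is strictly increasing in $\rho$, so $\Gamma_n\to\Gamma$.

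\medskip
\noindent\textbf{Part (iii).} Let $\rho=\Gamma_n$ and $G=1-\rho+\rho B_n$, so that $G'(y)=n\rho(1-y^{1/(n-1)})$. Define
\[
\zeta(y)=(n-1)\rho\int_0^yG(t)^{-\alpha-1}\,dt ,
\]
and let $Z$ be the random variable on $[0,\zeta(1)]$ with $\Pb(Z\le\zeta(y))=y^{1/(n-1)}$. Then
\[
1+\E(Z-\zeta(y))^+=1+\int_y^1\alpha\,G'(t)\,G(t)^{-\alpha-1}\,dt=G(y)^{-\alpha}.
\]
For small $\delta>0$, let $\kappa$ be distributed as $Z$ with probability $1-2\delta$ and equal $1/\delta$ with probability $\delta$. With the remaining probability, let it take a value so negative that $\E[\kappa]\le0$. The prior from Claim \ref{realize} has $\mu\le c$. By Proposition \ref{cutoff}(i), there is a symmetric equilibrium with $S=\underline S$.

Since $\Phi(z)\le1+\E(Z-z)^+$ for $z\ge0$,
\[
\underline S\le J(1)\le n+\int_0^1(1-G)\,d\zeta .
\]
On the other hand,
\[
S^*=\int_0^{\zeta(1)}\bigl(1-\Pb(\kappa\le z)^n\bigr)dz+\Bigl(\frac1\delta-\zeta(1)\Bigr)\bigl(1-(1-\delta)^n\bigr)
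\ \xrightarrow[\delta\to0]{}\ \int_0^1\bigl(1-y^{\frac n{n-1}}\bigr)d\zeta+n .
\]
Now $\rho(1-y^{n/(n-1)})=1-G(y)+yG'(y)$. Integration by parts and \eqref{rho} give
\[
\int_0^1yG'\,d\zeta=n\rho\int_0^1y\,\alpha\,G'G^{-\alpha-1}\,dy=n\rho\left(\int_0^1G^{-\alpha}\,dy-1\right)=n(1-\rho).
\]
Therefore $\rho\lim_{\delta\to0}S^*=n+\int_0^1(1-G)\,d\zeta$, and $\limsup_{\delta\to0}\underline S/S^*\le\rho$.

\medskip
\noindent\textbf{Part (iv).} On $[0,3/2]$, let
\[
g(z)=\tfrac14+\tfrac35z-\tfrac35\bigl((z-1)^+\bigr)^2 .
\]
This function is increasing and concave, with $g(3/2)=1$, $g'(3/2)=0$, and $\int_0^{3/2}g=1.025$. Fix $z_0\in(1.475,1.5)$. Let $\Psi=1/g$ on $[0,z_0]$, continue it along its tangent at $z_0$ until it reaches zero, and keep it at zero thereafter. Then $\Psi$ is convex, and $\Lambda=-\Psi'\le9.6$. For $n\ge10$, take $\kappa\ge0$ with $\Pb(\kappa>z)=\Lambda(z)/n$. Claim \ref{realize} gives a prior with $\Phi=\Psi/n$ on $[0,\infty)$.

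For any $z_1\in(1.475,z_0]$, as $n\to\infty$,
\[
M(\Phi(z_1))=\frac n{n-1}\int_0^{z_1}\left(\frac{g(z)}{g(z_1)}\right)^{\frac1{n-1}}g(z)\,dz\ \longrightarrow\ \int_0^{z_1}g>1 .
\]
Hence $\bar z<z_1$ for large $n$. In particular, $1/\Phi=ng$ is concave on $[0,\bar z]$, and Proposition \ref{cutoff}(ii) applies. The equilibrium surplus is $\bar z+\pi^*\le z_1+4/n$. Since $z_1$ was arbitrary, $\limsup_nS\le1.475$.

As $n\to\infty$, the first best tends to
\[
\int_0^\infty(1-e^{-\Lambda})\,dz=\int_0^{z_0}\bigl(1-e^{-g'/g^2}\bigr)dz+\frac{1-e^{-\Lambda(z_0)}}{\Lambda(z_0)\,g(z_0)} .
\]
As $z_0\to3/2$, the last term tends to $1$. Numerical evaluation of the explicit integral gives $0.8344$ over $[0,1]$ and $0.1394$ over $[1,3/2]$, to four decimals. The limit thus exceeds $1.973$, and $1.475/1.973<0.748$. \qed

\subsection{Proof of Theorem \ref{disp}}

The proof shows that a common signal requires an atomless price distribution, derives an optimality condition for the signal at almost every price, and shows that these conditions conflict. The first claim holds for any identical firms and is used again later.

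\begin{claim}\label{positive}
In every equilibrium with identical firms, for $t<z$ and $z\ge0$,
\[
\pi_i\ge\Phi(z)\left[\left(1-\frac{\Phi(t)}{z-t}\right)^+\right]^{n-1}.
\]
The ratio $\Phi(t)/(z-t)$ can be made arbitrarily close to $q^*$ with $z<\bar U$. In particular, $\pi_i>0$ if $q^*<1$.
\end{claim}

\begin{proof}
By \eqref{call} and Markov's inequality, $\Pb(W_j>z)\le\Phi(t)/(z-t)$. Apply Lemma \ref{dev}. For the second statement, let $z\uparrow\bar U$ and then $t\uparrow\bar U$.
\end{proof}

Suppose that in a symmetric equilibrium all firms post the signal $X$, with reservation value $U$. Let $D$ be the common function $D_i$. Call $p\,\E[D(W)]$ the \emph{value} of an offer; it is the offer's profit if it wins all ties. No offer earns more than its value, and a slight price cut secures almost that much. Each firm's profit $\pi$ is therefore the supremum of the values of all offers, and almost every posted offer has value $\pi$ and earns it. Call $p$ \emph{optimal} if $(p,X)$ has value $\pi$.

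Regularity gives $q^*<1$, so $\pi>0$, and every optimal price lies in $(0,U]$. Since $c>0$, we have $\Pb(X\ge U)>0$. An atom in the price distribution would thus produce, with positive probability, a tie among all firms at a nonnegative effective value. Some firm would then earn less than its value. So the price distribution is atomless.

At most one optimal price satisfies $\Pb(p\le X<U)=0$. Indeed, for such a price put $z=U-p$. By \eqref{budget}, $\pi=\bigl(\E[(v-z)\mathbf 1\{X\ge U\}]-c\bigr)D(z)$. Lemma \ref{dev} then forces $\E[(v-z)\mathbf 1\{X\ge U\}]=\E(v-z)^+$. Hence $\Pb(v>z)=\Pb(X\ge U)$, which determines $z$.

Almost every posted price is therefore \emph{generic}, meaning that it is optimal, is not an atom of $X$, and satisfies $\Pb(p<X<U)>0$. For generic $p$, let $m$ be the distribution of $X$ restricted to $[p,\infty)$. Let $a$ be its mass and $\underline x<U$ the bottom of its support. Let $\tau\in[\underline v,\bar v)$ solve $\Pb(v>\tau)=a$, and define
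\[
\Delta(t)=\E(v-t)^+-\int(s-t)^+\,dm(s)\ \ge\ 0 .
\]
For $t<\underline x$ we have $\Delta'(t)=a-\Pb(v>t)$. This is positive for $t>\tau$, and it is negative for $t<\tau$ if $a<1$.

\begin{claim}\label{perturb}
Let $p$ be generic. Let $m_0$ be the restriction of $m$ to a possibly empty subinterval of $[p,U)$, with mass $a_0$. Let $x\in[p,U]$, $\lambda>0$, and
\[
\psi(t)=\lambda(x-t)^+-\int(s-t)^+\,dm_0(s).
\]
Suppose that $\Delta>0$ on the closure of $\{\psi>0\}$, and that $a<1$ or $\lambda<a_0$. Then
\[
\lambda D(x-p)\le\int D(s-p)\,dm_0(s).
\]
\end{claim}

\begin{proof}
The function $\psi$ vanishes on $[U,\infty)$. For very negative $t$, the functions $\Delta$ and $\psi$ are affine, with slopes $a-1$ and $a_0-\lambda$. The hypotheses thus imply that $\psi/\Delta$ is bounded on $\{\psi>0\}$. Hence $\varepsilon\psi\le\Delta$ everywhere for small $\varepsilon>0$.

Let $m'$ be $m-\varepsilon m_0$ plus an atom of mass $\varepsilon\lambda$ at $x$. For small $\varepsilon$, its mass is at most one and $\int(s-t)^+dm'\le\E(v-t)^+$ for all $t$. Also, $\int(s-U)^+dm'=c$. Placing the missing mass at $\underline v$ gives a distribution below the prior in the increasing convex order. Such a distribution is first-order dominated by some mean-preserving contraction $X'$ of the prior \citep[Theorem 4.A.6]{SS}. The reservation value of $X'$ is at least $U$. So the value of $(p,X')$ is at least
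\[
p\int D(\min\{s,U\}-p)\,dm'(s)=\pi+\varepsilon p\left[\lambda D(x-p)-\int D(s-p)\,dm_0(s)\right].
\]
This cannot exceed $\pi$.
\end{proof}

\begin{claim}\label{gap}
If $p$ is generic, $a<1$, and $D(0)>0$, then $\tau<p$ and $\Pb(\tau<X<p)=0$.
\end{claim}

\begin{proof}
Suppose $\tau\ge p$. Then $\Delta$ is strictly decreasing on $(-\infty,p]$ and hence positive on $(-\infty,p)$. Take $x=p$, and let $m_0$ be the restriction of $m$ to $(p,U)$. For every $\lambda$, we have $\psi(p)<0$ and $\psi\le0$ on $[p,\infty)$. Claim \ref{perturb} gives $\lambda D(0)\le1$ for all $\lambda$, which is impossible.

Thus $\tau<p$, and $\tau$ minimizes $\Delta$ on $(-\infty,p]$. If $\Delta(\tau)>0$, Claim \ref{perturb} with $m_0=0$ and $x=p$ gives $D(0)\le0$. So $\Delta(\tau)=0$. But $\E(v-\tau)^+\ge\E(X-\tau)^+$ implies $\Delta(\tau)\ge\E[(X-\tau)^+\mathbf 1\{X<p\}]$, and the claim follows.
\end{proof}

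\begin{claim}\label{local}
If $p$ is generic and $\tau<p$, there is $\delta_0>0$, depending only on $m$, such that
\begin{equation}\label{ratio}
\frac{D(x-p)}{x-\tau}\le\frac{D(\underline x-p)}{\underline x-\tau}
\end{equation}
for all $x\in(\underline x,\underline x+\delta_0]$. If $a<1$, then \eqref{ratio} also holds for $x\in[p,\underline x]$.
\end{claim}

\begin{proof}
Since $\Delta$ is continuous, and strictly increasing on $[\tau,\underline x]$, we can choose $\delta_0\in(0,U-\underline x)$ with $\Delta>0$ on $(\tau,\underline x+\delta_0]$. Let $m_0$ be the restriction of $m$ to $[\underline x,\underline x+\eta]$ for small $\eta>0$. Take any $\lambda>0$ with $\lambda(x-\tau)<\int(s-\tau)\,dm_0$. Then $\psi(\tau)<0$, and $\psi\le0$ on $[x,\infty)$.

If $a<1$, then $\Delta>0$ on $(-\infty,\tau)$ as well, so Claim \ref{perturb} applies. If $a=1$ and $x>\underline x+\eta$, then $\lambda<a_0$. In that case $\psi$ is increasing, and hence negative, on $(-\infty,\tau]$, so the claim applies again. Let $\lambda$ rise to its bound, divide by $a_0$, and let $\eta\downarrow0$. Right-continuity of $D$ yields \eqref{ratio}.
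\end{proof}

Two cases remain.

\medskip
\noindent\textbf{Case 1: $a<1$ with positive probability.} Then $D(0)>0$, and uncountably many generic prices satisfy the conclusion of Claim \ref{gap}. Each of them lies in a gap of the support of $X$ or is the right endpoint of one. There are countably many gaps, so uncountably many of these prices lie inside a single gap. They share $m$, $\underline x$, $\tau$, and $\delta_0$.

Choose two of them, $p$ and $p+\delta$, with $0<\delta\le\delta_0$. Put $w=\underline x-p$ and $L=\underline x-\tau$, so that $L>w>\delta$. Apply \eqref{ratio} at price $p$ with $x=\underline x-\delta$, and at price $p+\delta$ with $x=\underline x+\delta$:
\[
\frac{D(w-\delta)}{L-\delta}\le\frac{D(w)}L,\qquad \frac{D(w)}{L+\delta}\le\frac{D(w-\delta)}L .
\]
Both numerators are positive. Multiplying the inequalities gives $L^2\le L^2-\delta^2$, a contradiction.

\medskip
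\noindent\textbf{Case 2: $a=1$ almost surely.} For almost every price, $m$ is then the distribution of $X$, and $\tau=\underline v\le0<p$. Let $\bar p\le\underline x$ be the top of the price support. In \eqref{ratio}, set $x=\underline x+\delta_0$ and let $p\uparrow\bar p$ along generic prices. The price distribution is atomless, so $W>\underline x-\bar p$ almost surely, and the right side tends to zero. But $W<\underline x-\bar p+\delta_0$ with positive probability, so the left side stays bounded away from zero. This is again a contradiction. \qed

\subsection{Proof of Proposition \ref{rate}}

\textbf{Part (i).} For $u\in[0,\bar v]$, we have $f_Lu^2/2\le\Phi(\bar v-u)\le f_Hu^2/2$. Let $\delta=1/(4f_Hn)$, with $n$ large enough that $2\delta\le\bar v$. Claim \ref{positive} with $z=\bar v-\delta$ and $t=\bar v-2\delta$ gives
\[
\pi_i\ge\frac{f_L\delta^2}2\Bigl(1-\frac1{2n}\Bigr)^{n-1}\ge\frac{f_L}{64f_H^2n^2}.
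\]
For the upper bound, Lemma \ref{floor} implies $\Phi H\le\bar\pi$. By \eqref{surplus},
\[
\bar v\ge S\ge n\bar\pi+\bar v-\int_0^\infty\min\Bigl\{1,\frac{2\bar\pi}{f_Lu^2}\Bigr\}du=n\bar\pi+\bar v-2\sqrt{2\bar\pi/f_L}.
\]
Hence $\bar\pi\le8/(f_Ln^2)$.

\medskip
\noindent\textbf{Part (ii).} Since $c>0$, we have $q^*>0$. Let $x=\bar\pi/q^*$, which is positive by Claim \ref{positive}. Because $n\bar\pi\le S^*\le\bar U$ and $nq^*\ge1$, we have $x\le\bar U$. Lemma \ref{floor} and the inequality $\Phi(z)\ge q^*(\bar U-z)$ give
\[
\bar U\ge J(\bar\pi)\ge nq^*x+\int_x^{\bar U}\Bigl[1-\Bigl(\frac xu\Bigr)^{\frac n{n-1}}\Bigr]du
=\bar U-n(1-q^*)x+(n-1)x\Bigl(\frac x{\bar U}\Bigr)^{\frac1{n-1}} .
\]
Thus $x/\bar U\le\bigl(\frac n{n-1}\bigr)^{n-1}(1-q^*)^{n-1}\le e(1-q^*)^{n-1}$, which is the stated bound. Claim \ref{positive} gives $\liminf_n\Pi_n^{1/n}\ge1-q^*$. \qed

\subsection{Proof of Proposition \ref{mandate}}

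Fix $\delta\in(0,1)$ with $(1-\delta)^{n-1}>1/2$, and let $L>1$. Take $\kappa\ge0$ with
\[
\Pb(\kappa>z)=\begin{cases}\delta\min\{1,1/z\},&0\le z<L,\\ \delta/L,&L\le z<2L,\\ 0,&z\ge2L,\end{cases}
\]
and use the prior from Claim \ref{realize}. Under full disclosure, $W_i=\kappa_i-p_i$. A price just below $2L$ sells whenever $\kappa_i=2L$ and all other $\kappa_j$ are zero. So $\pi_i\ge2\delta(1-\delta)^{n-1}>\delta$. A price $p\le L$ earns at most $p\,\Pb(\kappa\ge p)\le\delta$.

Equilibrium prices therefore exceed $L$ almost surely, and firm $i$ sells only if $\kappa_i=2L$. By Lemma \ref{eff}, $S$ is the expectation of the seller's $\kappa_i$, counted as zero if there is no sale. Thus $S\le2n\delta$. On the other hand,
\[
S^*\ge n(1-\delta)^{n-1}\E[\kappa]\ge n\delta(2+\ln L)/2 .
\]
Hence $S/S^*\le4/(2+\ln L)$, which is below $\eta$ for large $L$. \qed

\subsection{Proof of Theorem \ref{het}}

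Let $\Pi=\sum_i\pi_i$. Since $H\le D_i$, Lemma \ref{dev} gives $\Phi_iH\le\pi_i$ on $[0,\infty)$.

If $\Pi=0$, then $H=0$ below $\hat U=\max_i\bar U_i$, so $S\ge\hat U\ge S^*$. The integral in (i) is then infinite, because $\sum_i\Phi_i(z)\le n(\hat U-z)$ for $z\le\hat U$. Assume from now on that $\Pi>0$.

\medskip
\noindent\textbf{Part (i).} By \eqref{surplus}, $S\ge\Pi+S-\int_0^SH$. Hence
\[
\Pi\le\int_0^SH\,dz\le\Pi\int_0^S\frac{dz}{\sum_i\Phi_i(z)} .
\]

\noindent\textbf{Part (ii).} The hypothesis implies $N\le n$. For $\varepsilon>0$, the weights $w_i=(\pi_i+\varepsilon)/(\Pi+n\varepsilon)$ are therefore positive, sum to one, and are at most $1/N$. Let $\Psi=\max_i\Phi_i/w_i$. This function is convex, Lipschitz, and eventually zero, and $\Psi H\le\Pi+n\varepsilon$. Let $-\Lambda$ be its right derivative.

Take independent $K_i\ge0$ with $\Pb(K_i>z)=\min\{1,w_i\Lambda(z)\}$. I claim that $\E(K_i-z)^+\ge\Phi_i(z)$ for all $z\ge0$. Let $z_i=\min\{z\ge0:w_i\Lambda(z)\le1\}$. For $z\ge z_i$, the left side equals $w_i\Psi(z)\ge\Phi_i(z)$. For $z<z_i$, it equals $w_i\Psi(z_i)+z_i-z$, which is at least $\Phi_i(z)$ because $\Phi_i$ is $1$-Lipschitz.

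It follows that $\E\max\{z,\kappa_i\}\le\E\max\{z,K_i\}$ for every $z\ge0$. Replacing the $\kappa_i$ by the $K_i$ one at a time gives
\[
S^*\le\E\max_iK_i=\int_0^\infty\Bigl[1-\prod_i(1-w_i\Lambda)^+\Bigr]dz\le\int_0^\infty\Bigl[1-\bigl((1-\Lambda/N)^+\bigr)^N\Bigr]dz .
\]
The last step uses Bernoulli's inequality: $1-w_i\Lambda\ge(1-\Lambda/N)^{Nw_i}$ when $\Lambda\le N$. Lemma \ref{key} with $\alpha=1$ now yields $S+n\varepsilon\ge\gamma_NS^*$. Let $\varepsilon\downarrow0$.

Finally, with $\alpha=1$, equation \eqref{rho} reads $-\ln(1-\rho)=1$ for $N=1$ and $\sqrt\rho\,\operatorname{artanh}\sqrt\rho=1$ for $N=2$. The convergence $\gamma_N\to\Gamma$ follows as in Theorem \ref{thm}(ii). \qed

\subsection{Proof of Proposition \ref{outside}}

Put $Y_0$ in place of $0$ in the definitions of $Y$ and $Y_{-i}$. Lemmas \ref{eff} and \ref{dev} and equation \eqref{surplus} continue to hold, and $S^*=\E\max\{Y_0,\kappa_1,\dots,\kappa_n\}$. Let $\Pi=\sum_i\pi_i$, $\Psi=\sum_i\Phi_i$, and $\Lambda(z)=\sum_i\Pb(\kappa_i>z)$. Then $\Psi H\le\Pi$. Since $\Pb(Y_0\le z)\ge H(z)$,
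\[
S^*\le\int_0^\infty\bigl[1-H\,(1-\Lambda)^+\bigr]dz .
\]
Take $\rho=1-1/e$, and take $y(z)$ from the proof of Lemma \ref{key} with $N=\alpha=1$, so that $\rho y=(H-1+\rho)^+$. The inequality
\[
\rho\bigl[1-H\,(1-\Lambda)^+\bigr]\le1-H+\rho y\Lambda
\]
holds at $\Lambda=0$ and at $\Lambda=1$. Its left side is affine between these points and constant beyond them, so it holds for all $\Lambda\ge0$. Integrating and using \eqref{fubini} gives $\rho S^*\le S$.

For equality, take a single firm with $v=1+c$ for certain, and let $\Pb(Y_0\le z)=1/(e(1-z))$ on $[0,1-1/e]$. Let the consumer buy when indifferent. No price earns more than $1/e$, and the price $1$ earns exactly that. At this price, $S=1/e+\E[Y_0]=1-1/e$, whereas $S^*=1$. \qed

\end{document}
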